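\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\Lat{\mathbb L}
\newcommand\Pb{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\dt{\Delta t}
\newcommand\dx{\Delta x}
\newcommand\ur{\underline r}
\newcommand\uR{\underline R}

\title{Spreading of locally regulated populations in macroscopically heterogeneous environments, for all carrying capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a branching random walk with at most $K$ survivors per site, in an environment that varies on the scale $1/\eps$. Maillard, Raoul and Tourniaire showed that its front approximately follows an ODE when $\eps\to0$ with $K$ large and fixed. They conjectured a variational formula for the regime $\log K\sim\kappa/\eps$. We prove this conjecture for every $\kappa>0$, with convergence of the logarithmic density at the level of single sites and uniform convergence of the front. For $\kappa=\infty$ we recover the Hamilton--Jacobi limit of the Fisher--KPP equation. We also show that the ODE regime extends exactly to $\log K=o(1/\eps)$, and we identify the limiting ODE for each fixed $K\ge2$ and each mesh size.
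\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the invasion of a slowly varying habitat by a population whose size is limited at every site. The model is due to Maillard, Raoul and Tourniaire \cite{MRT}. They located its front when the scale $1/\eps$ of the habitat tends to infinity while the carrying capacity $K$ is large and fixed, and they conjectured what happens when $\log K$ is of order $1/\eps$. We prove their conjecture and treat the other ways in which $K\ge2$ may depend on $\eps$.

\subsection{Model and main results}

Fix $\dt,\dx>0$ and $0<\ur\le\bar r$, and set $\Lat=\dx\,\mathbb Z$ and $h=\eps\dt$. We are given
\begin{itemize}
\item a growth rate $r:[0,\infty)\times\R\to[\ur,\bar r]$;
\item laws $\nu_\rho$ on $\{1,2,\dots\}$, stochastically increasing in $\rho\in[\ur,\bar r]$, with mean $1+\rho\dt$;
\item the law $\mu$ of an $\mathcal N(0,\dt)$ variable rounded to the nearest point of $\Lat$.
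\end{itemize}
Let $n_k(y)$ be the number of particles at $y\in\Lat$ in generation $k$. The next generation is produced in three steps.
\begin{enumerate}
\item \emph{Reproduction.} Each particle at $y$ is independently replaced by a number of children with law $\nu_{r(kh,\eps y)}$.
\item \emph{Competition.} If a site holds more than $K$ children, only $K$ of them are kept.
\item \emph{Migration.} The survivors make independent jumps with law $\mu$.
\end{enumerate}
Let $X_k^*$ be the position of the rightmost particle. The initial configuration is deterministic, may depend on $\eps$, and satisfies $X_0^*=0$. With $k=\lfloor t/h\rfloor$ and $y=\dx\lfloor x/(\eps\dx)\rfloor$, the rescaled front, density and logarithmic density are
\[
X_\eps(t)=\eps X_k^*,\qquad U_\eps(t,x)=\frac{n_k(y)\wedge K}{K},\qquad V_\eps(t,x)=-\eps\log U_\eps(t,x).
\]
Limits are taken along a sequence $\eps\to0$, with $K=K_\eps\ge 2$. Unless stated otherwise, $\dt$ and $\dx$ are fixed and need not be small.

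\paragraph{Exponentially large capacity.} Suppose that $\eps\log K\to\kappa\in(0,\infty]$. We assume that $V_\eps(0,\cdot)$ $\Gamma$-converges to a function $v_0$, that is,
\begin{equation}\label{eq:init}
\liminf V_\eps(0,x_\eps)\ge v_0(x)\ \text{ whenever }x_\eps\to x,\quad\text{and }V_\eps(0,x_\eps)\to v_0(x)\text{ for some }x_\eps\to x.
\end{equation}
This always holds along a subsequence. The function $v_0$ is lower semicontinuous, with values in $[0,\kappa]\cup\{\infty\}$. For $K$ particles at the origin, $v_0(0)=0$ and $v_0=\infty$ elsewhere. For a single particle, $v_0(0)=\kappa$ instead. Define
\begin{gather*}
H(p)=\frac1{\dt}\log\sum_{y}\mu(y)e^{py},\qquad L(w)=\sup_{p}\{pw-H(p)\},\\
\lambda(\rho)=\frac{\log(1+\rho\dt)}{\dt},\qquad R=\lambda(r),\qquad \uR=\lambda(\ur),\qquad \bar R=\lambda(\bar r).
\end{gather*}
We write $r^+,R^+$ and $r^-,R^-$ for the upper and lower semicontinuous envelopes. The \emph{action} and the \emph{deficit} of a path $\gamma\in H^1([0,t])$ are
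\begin{align*}
A_\gamma(u,s)&=\int_u^s\big(L(\dot\gamma(\sigma))-R^+(\sigma,\gamma(\sigma))\big)\,d\sigma,\\
D_\gamma(s)&=\max\Big\{v_0(\gamma(0))+A_\gamma(0,s),\ \max_{0\le u\le s}A_\gamma(u,s)\Big\}.
\end{align*}
Informally, a population travelling along $\gamma$ has $Ke^{-D_\gamma(s)/\eps}$ members at time $s$. Competition keeps the deficit nonnegative, and the population disappears if the deficit exceeds $\kappa$. We call $\gamma$ \emph{admissible} if $D_\gamma$ is finite and at most $\kappa$ on $[0,t]$. With $\inf\emptyset=\infty$, set
\begin{equation}\label{eq:v}
v^\kappa(t,x)=\inf\{D_\gamma(t):\gamma\text{ admissible},\ \gamma(t)=x\},\qquad
\Omega=\{(t,x):t>0,\ v^\kappa(t,x)<\kappa\}.
\end{equation}

\begin{definition}
The growth rate $r$ is \emph{regular} if one of the following holds.
\begin{itemize}
\item[(R1)] It is Lipschitz in $x$, uniformly in $t$, and for almost every $t$ it is continuous at all points $(t,x)$.
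\item[(R2)] It depends only on $x$, has finitely many discontinuities in each bounded set, and at each of them takes a value between its one-sided limits, which exist.
\end{itemize}
\end{definition}

This covers the smooth growth rates of \cite{MRT} and their piecewise smooth examples.

\begin{theorem}\label{th:1}
Assume that $r$ is regular, that $\eps\log K\to\kappa\in(0,\infty]$ and that \eqref{eq:init} holds. Then $\Omega$ is open, $v^\kappa$ is continuous on $\Omega$, and the following limits hold in probability.
\begin{itemize}
\item[(i)] $V_\eps\to v^\kappa$ uniformly on compact subsets of $\Omega$.
\item[(ii)] $V_\eps\to\infty$ uniformly on compact subsets of $\{v^\kappa=\infty\}$. If $\kappa<\infty$, this set is the complement of $\overline\Omega$, and each of its compact subsets contains no particle with probability tending to one.
\item[(iii)] $U_\eps\to1$ uniformly on compact subsets of the interior of $\{v^\kappa=0\}$ in $(0,\infty)\times\R$, and $U_\eps\to0$ uniformly on compact subsets of $\{v^\kappa>0\}$.
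\item[(iv)] If $\kappa<\infty$, then $X_\eps$ converges uniformly on every $[0,T]$ to the continuous function
\[
x^\kappa(t)=\max\{x:v^\kappa(t,x)\le\kappa\}.
\]
\end{itemize}
\end{theorem}

\paragraph{Subexponential capacity.} For $2\le K\le\infty$, let $c_K(\rho)=\lim_k X_k^*/(k\dt)$ be the speed of the system with constant rate $\rho$, started from one particle. By Proposition~\ref{pr:speed} below, it exists and is positive and continuous in $\rho$. The speed $c_\infty(\rho)$ is the positive root of $L(w)=\lambda(\rho)$. Let $\mathcal S_K$ be the set of Lipschitz functions $f$ on $[0,T]$ such that
\begin{equation}\label{eq:incl}
f(0)=0,\qquad c_K\big(r^-(t,f(t))\big)\le f'(t)\le c_K\big(r^+(t,f(t))\big)\quad\text{for a.e. }t.
\end{equation}
For continuous $r$, this is the ODE $f'=c_K(r(t,f))$.

\begin{theorem}\label{th:2}
Assume that $\eps\log K\to0$ and $K\to K_*\in\{2,3,\dots,\infty\}$. For every growth rate $r$, all initial configurations and every $T>0$,
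\[
\inf_{f\in\mathcal S_{K_*}}\ \sup_{t\le T}|X_\eps(t)-f(t)|\longrightarrow0\quad\text{in probability}.
\]
\end{theorem}

The set $\mathcal S_{K_*}$ is a single function under (R2), by separation of variables. The same is true under (R1) when $K_*=\infty$, because $c_\infty$ is Lipschitz. We do not prove that $c_K$ is Lipschitz for finite $K$. So if $K$ is bounded and $r$ depends on both variables, Theorem~\ref{th:2} singles out a limit only when \eqref{eq:incl} has a unique solution.

For regular $r$, every sequence $(\eps,K,n_0)$ with $\eps\to0$ and $K\ge2$ has a subsequence covered by one of the two theorems.

\subsection{Discussion and comparison with deterministic models}

The theorem and the conjecture of \cite{MRT} involve the speed $\sqrt{2r}$ and the Lagrangian $w^2/2-r$. These appear when the mesh is refined. Denote by $\hat v^\kappa$, $\hat\Omega$ and $\hat x^\kappa$ the objects obtained when $(L(w),R)$ is replaced by $(w^2/2,r)$.

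\begin{theorem}\label{th:3}
In \emph{(i)} and \emph{(ii)}, let $r$ be regular and fix $\kappa\in(0,\infty]$ and $v_0$.
\begin{itemize}
\item[(i)] As $\dt\to0$ and $\dx^2/\dt\to0$, we have $v^\kappa\to\hat v^\kappa$ locally uniformly on $\hat\Omega$ and on $\{\hat v^\kappa=\infty\}$. If $\kappa<\infty$, then $x^\kappa\to\hat x^\kappa$ locally uniformly.
\item[(ii)] Let $v_0(0)=0$ and $v_0=\infty$ elsewhere, and put $a_z(s)=\dot z(s)^2/2-r^+(t-s,z(s))$. For $t>0$, the quantity
\begin{equation}\label{eq:conj}
\sup_\tau\ \inf_z\Big\{\int_0^{\tau(z)}a_z\ :\ z(0)=x,\ z(t)=0,\ \int_u^{\tau(z)}a_z<\kappa\ \text{ for all }u\le\tau(z)\Big\}
\end{equation}
equals $\hat v^\kappa(t,x)$ on $\hat\Omega$ and $+\infty$ elsewhere. Here $z\in H^1([0,t])$, and $\tau$ ranges over stopping times: maps into $[0,t]$ such that $\tau(z')=\tau(z)$ whenever $z'=z$ on $[0,\tau(z)]$.
\item[(iii)] As $\dt\to0$ and $\dx^2/\dt\to0$, we have $c_\infty(\rho)\to\sqrt{2\rho}$ uniformly in $\rho$. If branching is binary, $\nu_\rho=(1-\rho\dt)\delta_1+\rho\dt\,\delta_2$, and if moreover $\dx/\dt\to0$, then $c_K(\rho)\to\sqrt{2\rho}$ uniformly in $\rho$ and $K\ge2$.
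\end{itemize}
\end{theorem}

Formula \eqref{eq:conj} is the one conjectured at the end of \cite[Section~1.2]{MRT}. Theorems~\ref{th:1} and~\ref{th:3} therefore prove that conjecture. The variational inequality predicted there also holds: for continuous regular $r$, Lemma~\ref{lem:HJ} shows that $\hat v^\kappa$ is a viscosity solution of
\[
\min\big(\partial_tv+\tfrac12(\partial_xv)^2+r,\ v\big)=0\quad\text{in }\hat\Omega.
\]
For finite $\kappa$, it equals $\kappa$ on $\partial\hat\Omega\cap\{t>0\}$ and $+\infty$ outside the closure of $\hat\Omega$. Thresholds of this kind were studied for PDE models by Mirrahimi, Barles, Perthame and Souganidis \cite{MBPS}.

For $\kappa=\infty$, formula \eqref{eq:conj} is the Evans--Souganidis representation \cite{ES} of the Hamilton--Jacobi limit of the Fisher--KPP equation. The maximum over starting times in $D_\gamma$ goes back to Freidlin \cite{Fr}. If $D_\gamma(t)=0$, then $D_\gamma(s)\le\bar R(t-s)$ for $s\le t$. Hence, up to time $T$, the saturated region $\{v^\kappa=0\}$ already equals $\{v^\infty=0\}$ when $\kappa\ge\bar RT$.

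Following \cite{MRT}, call $r$ \emph{good} if there are $C^1$ rates $\theta_n\le r\le\Theta_n$, each with bounded gradient, such that the solutions of $\dot x=\sqrt{2\theta_n(t,x)}$ and $\dot x=\sqrt{2\Theta_n(t,x)}$ started from $0$ have a common locally uniform limit $x(\cdot)$. Theorem~1 of \cite{MRT} gives the conclusion of the next statement for $K$ large and fixed, when $\dt$ and $\dx/\dt$ are small.

\begin{cor}\label{cor}
Let $r$ be good and let $T,\delta>0$. There is $\eta>0$ with the following property. If $\dt<\eta$ and $\dx^2<\eta\dt$, there is $K_0$ such that
\[
\Pb\Big(\sup_{t\le T}|X_\eps(t)-x(t)|\le\delta\Big)\to1\qquad\text{whenever }K\ge K_0\text{ and }\eps\log K\to0.
\]
For binary branching and $\dx<\eta\dt$, one can take $K_0=2$.
\end{cor}

\begin{proof}
Choose $n$ such that the solutions for $\theta_n$ and $\Theta_n$ are within $\delta/4$ of $x$ on $[0,T]$. We have $\theta_n\le r^-\le r^+\le\Theta_n$. By Gr\"onwall's lemma, all elements of $\mathcal S_K$ are within $\delta/2$ of $x$ if $\sup_\rho|c_K(\rho)-\sqrt{2\rho}|$ is small enough. This holds for $K_0\le K\le\infty$ by Theorem~\ref{th:3}(iii) and Proposition~\ref{pr:speed}. Apply Theorem~\ref{th:2} along subsequences.
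\end{proof}

The last assertion confirms, for binary branching and $K\ge2$, the expectation expressed in the remark after \cite[Proposition~2.2]{MRT}. It fails for $K=1$, since a single particle then performs a centred random walk.

\subsection{Explicit examples}

Take $r\equiv\rho$ and start from $K$ particles at the origin. Straight lines are optimal by Jensen's inequality, so $\hat x^\kappa(t)=\sqrt{2t(\kappa+\rho t)}>\sqrt{2\rho}\,t$ for $t>0$. The condition $\eps\log K\to0$ in Corollary~\ref{cor} therefore cannot be relaxed.

Next, consider the example of \cite[Section~1.3]{MRT}: $r$ is $1$-periodic in space, equal to $\rho_2$ on $[0,\frac12)$ and to $\rho_1<\rho_2$ on $[\frac12,1)$. Let
\[
T_\rho(a)=\frac{\sqrt{a^2+\rho/2}-a}{2\rho},\qquad \Psi(a)=T_{\rho_1}(a)+T_{\rho_2}(-a).
\]
Here $T_\rho(a)$ solves $1/(8T)-\rho T=a$, so it is the time needed to cross a half-period at constant speed with action $a$. It is convex, decreasing and Lipschitz in $a$. For $0<\kappa<\infty$,
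\begin{equation}\label{eq:periodic}
\lim_{t\to\infty}\frac{\hat x^\kappa(t)}t=\frac1{\min_{0\le a\le\kappa}\Psi(a)}.
\end{equation}

For the lower bound, cross the rich cells with action $-a$ and the poor cells with action $a\le\kappa$. This path is admissible.

For the upper bound, let an admissible path reach $J+1$ by time $t$. Let $t_j$ be its first visit to $j+1$, and $s_j$ its last visit to $j+\frac12$ before $t_j$. Put $a_j=A_\gamma(s_j,t_j)\le\kappa$ and $b_j=A_\gamma(t_{j-1},s_j)$, so that $\sum_{j=1}^J(a_j+b_j)\le\kappa$. Jensen's inequality gives $t_j-s_j\ge T_{\rho_1}(a_j)$ and $s_j-t_{j-1}\ge T_{\rho_2}(b_j)$. By convexity, $t\ge J\Psi(\bar a)-O(1)$, where $\bar a\le\kappa$ is the mean of the $a_j$. Since $\Psi$ is convex and $\Psi'(0)<0$, \eqref{eq:periodic} follows.

For $\rho_1=0.1$ and $\rho_2=3$, the speed \eqref{eq:periodic} increases from $0.756\ldots$ to $1.901\ldots$, which it reaches at $\kappa\approx0.68$. These are the ODE and Fisher--KPP speeds quoted in \cite{MRT}.

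\subsection{Relation with other stochastic models}

For branching processes without interaction, counting particles along paths, subject to survival at all intermediate times, is the method of Berestycki, Brunet, Harris, Harris and Roberts \cite{BBHHR} and of Mallein \cite{Ma}. Our upper bound builds on this idea.

The closest work to Theorem~\ref{th:1} is that of Champagnat, M\'el\'eard, Mirrahimi and Tran \cite{CMMT}; see also Jeddi \cite{Je}. They derive a state-constrained Hamilton--Jacobi equation from a branching process, and note its similarity with the conjecture of \cite{MRT}. Their growth rate may change sign, which we do not allow, but their model has no competition. Their upper and lower bounds use a weak and a strict survival constraint, and are shown to match for almost every value of a threshold. Here competition adds a reflection to the variational problem, and Lemma~\ref{lem:approx} uses the positivity of $r$ to match the two bounds for every $\kappa$. Logarithmic population sizes confined between extinction and saturation also occur in models with a discrete set of types \cite{DM,CMT,CKS}.

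Subadditivity is a classical way to obtain speeds, for example for the contact process \cite{Du} and for branching random walks with selection \cite{BG}. In our model it gives two speeds, one from a single particle and one from a full half-line. The main point of Proposition~\ref{pr:speed} is that they agree for every $K\ge2$. For non-monotone systems, Maillard and Penington \cite{MP} approximate the speed under weak competition. Birkner, Callegaro and \v Cern\'y \cite{BCC} prove the existence of a speed under hypotheses that also imply uniqueness of the nontrivial ergodic equilibrium. Our argument needs no information on the equilibrium.

\section{General bounds on the invasion}

\subsection{Results}

In the first two propositions, the assumptions of Theorem~\ref{th:1} are in force.

\begin{proposition}[Upper bound on the population]\label{pr:up}
Let $t\ge0$, $x\in\R$ and $0\le a<v^\kappa(t,x)$. There is a neighbourhood of $(t,x)$ on which $V_\eps>a$, with probability tending to one.
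\end{proposition}

\begin{proposition}[Lower bound on the population]\label{pr:low}
Let $(t,x)\in\Omega$ and $a>v^\kappa(t,x)$. There is a neighbourhood of $(t,x)$ on which $V_\eps\le a$, with probability tending to one.
\end{proposition}

\begin{proposition}[Speed in a constant environment]\label{pr:speed}
Let $r\equiv\rho$ and $2\le K<\infty$. There is $c_K(\rho)>0$ such that $X_k^*/(k\dt)\to c_K(\rho)$ almost surely, for every initial configuration with $X_0^*=0$. The function $c_K$ is continuous and nondecreasing, and $c_K\uparrow c_\infty$ uniformly on $[\ur,\bar r]$.
\end{proposition}

\subsection{Notation}

We write w.h.p.\ for ``with probability tending to one as $\eps\to0$''. The letters $c,C$ denote positive constants that may change from line to line and do not depend on $\eps$. The process $(S_k)$ is a random walk with step law $\mu$, and $\Pb_\zeta$ is the law of the system started from $\zeta$. The function $L$ is even and convex, and $cw^2\le L(w)\le Cw^2$ by Lemma~\ref{lem:rate}. We denote by $\tilde A_\gamma\ge A_\gamma$ and $\tilde D_\gamma\ge D_\gamma$ the action and the deficit computed with $R^-$ in place of $R^+$.

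\subsection{Structure of the proof}

Section~\ref{sec:coupl} collects couplings and a first moment bound. Section~\ref{sec:up} proves Proposition~\ref{pr:up} by counting ancestral lines. Section~\ref{sec:low} proves Proposition~\ref{pr:low} by following the population of one moving site, and concludes the proof of Theorem~\ref{th:1}. Section~\ref{sec:speed} proves Proposition~\ref{pr:speed} and Theorem~\ref{th:2}. The appendices contain the random walk estimates, the analysis of \eqref{eq:v} and the proof of Theorem~\ref{th:3}. They rely on Sections~\ref{sec:up}--\ref{sec:speed} only for Theorem~\ref{th:3}.

\section{Coupling lemmas}\label{sec:coupl}

Attach to each pair $(k,y)$ an i.i.d.\ sequence of uniform variables and an i.i.d.\ sequence of jumps $(\xi_{k,y,j})_{j\ge1}$, all independent. Let $Y_{k,y,j}$ be the image of the $j$-th uniform variable under the quantile function of $\nu_{r(kh,\eps y)}$. The site $y$ has
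\[
K\wedge\sum_{j\le n_k(y)}Y_{k,y,j}
\]
survivors, and the $j$-th survivor jumps by $\xi_{k,y,j}$. Since $Y_{k,y,j}\ge1$, only $n_k(y)\wedge K$ matters. For $K=\infty$ we obtain a branching random walk.

\begin{lemma}\label{lem:coupl}
\begin{itemize}
\item[(a)] In this construction, all later configurations decrease if one deletes particles, lowers $K$, or lowers the offspring numbers at occupied sites.
\item[(b)] If $\zeta\le\zeta_1+\dots+\zeta_J$, the system started from $\zeta$ is stochastically dominated by the sum of independent systems started from $\zeta_1,\dots,\zeta_J$. In particular, $\Pb_\zeta(X_k^*\ge z)\le\sum_i\Pb_{\zeta_i}(X_k^*\ge z)$.
\item[(c)] There is a copy of $(S_k)$ such that $X_k^*\ge X_0^*+S_k$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a), a form of \cite[Lemma~3.1]{MRT}, follows by induction on $k$. For (b), suppose the domination holds in generation $k$. At each site, let the particles of the first system borrow the offspring numbers of distinct particles of the $J$ other systems. Since $K\wedge\sum_ia_i\le\sum_i(K\wedge a_i)$, the first system has no more survivors than the others together. Its survivors can then borrow the jumps of distinct survivors. For (c), always follow the first jump $\xi_{k,y,1}$ out of the current site.
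\end{proof}

We give the system a genealogy by listing the particles of a site according to any fixed rule, and keeping the first $K$ children. Put $b_0(y)=n_0(y)\wedge K$, and $b_k(y)=K$ for $k\ge1$.

\begin{lemma}\label{lem:first}
For $k<l$, the expected number of particles of generation $l$ whose ancestral line visits $y_k,\dots,y_l$ in generations $k,\dots,l$ is at most
\begin{equation}\label{eq:first}
b_k(y_k)\prod_{j=k}^{l-1}e^{\dt\,R(jh,\eps y_j)}\mu(y_{j+1}-y_j).
\end{equation}
If $r\le\rho$ and $X_0^*\le0$, then for $p,z>0$,
\begin{equation}\label{eq:chern}
\Pb\Big(\max_{k\le n}X_k^*\ge z\Big)\le\frac{nK}{1-e^{-p\dx}}\exp\big(n\dt\,(\lambda(\rho)+H(p))-pz\big).
\end{equation}
For a single initial particle, the factor $K$ may be omitted.
\end{lemma}

\begin{proof}
The mean number of survivors at $(k,y_k)$ is at most $b_k(y_k)e^{\dt R(kh,\eps y_k)}$. Given the past, each later particle at $(j,y_j)$ has on average at most $e^{\dt R(jh,\eps y_j)}$ surviving children. This gives \eqref{eq:first}. For \eqref{eq:chern}, use \eqref{eq:first} from generation $0$ to bound $\E\sum_yn_k(y)e^{py}$, and apply Markov's inequality for each $1\le k\le n$.
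\end{proof}

\section{Proof of Proposition \ref{pr:up}: upper bound on the population}\label{sec:up}

Fix a bounded neighbourhood of $(t,x)$. We only consider the $O(\eps^{-2})$ pairs $(l,y)$ for which $(lh,\eps y)$ lies in it. Let $N=\lceil\eps^{-1/2}\rceil$.

\paragraph{Step 1: fast lines are negligible.} Call a lattice trajectory \emph{tame} if $\eps|y_j-y_i|\le\eps^{1/8}$ whenever $|j-i|\le N$. Since $H(p)\le Cp^2$, a random walk with $O(1/\eps)$ steps fails to be tame with probability at most $e^{-c\eps^{-5/4}}$, for small $\eps$. Sum \eqref{eq:first} over the trajectories that end at $(l,y)$ and are not tame. The expected number of such particles is at most $Ke^{C/\eps-c\eps^{-5/4}}$. Hence, w.h.p., for every $(l,y)$ there are at most $\frac12Ke^{-a/\eps}$ of them.

\paragraph{Step 2: counting by skeletons.} Let $\mathcal J_l$ consist of $l$ and the multiples of $N$ in $[0,l]$. The \emph{skeleton} of a trajectory $(y_0,\dots,y_l)$ is $\sigma=(l,(y_j)_{j\in\mathcal J_l})$. The tame trajectories under consideration have at most
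\[
C\eps^{-2}(C\eps^{-7/8})^{C\eps^{-1/2}}\le e^{\eps^{-2/3}}
\]
skeletons. Let $\gamma_\sigma$ be the polygon through the points $(jh,\eps y_j)$, $j\in\mathcal J_l$. Let $A^\eps_\sigma$ be its action, computed with the supremum of $R^+$ over balls of radius $3\eps^{1/8}$.

For $k<k'$ in $\mathcal J_l$, let $Z_\sigma(k,k')$ count the particles of generation $k'$ whose line between generations $k$ and $k'$ is tame and agrees with $\sigma$. Such a line stays within $2\eps^{1/8}$ of $\gamma_\sigma$ after rescaling. Apply \eqref{eq:first}, and on each block use Chernoff's bound $\Pb(S_n=z)\le e^{-n\dt L(z/(n\dt))}$. This gives
\[
\E Z_\sigma(k,k')\le K\exp\Big(-\frac{d_k+A_\sigma^\eps(kh,k'h)}\eps\Big),\qquad d_0=V_\eps(0,\eps y_0),\quad d_k=0\ \ (k\ge1).
\]
By Markov's inequality, w.h.p.\ no $Z_\sigma(k,k')$ exceeds this bound by more than a factor $e^{\eps^{-3/4}}$. Let $G_\eps$ be the intersection of this event with that of Step~1.

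Suppose that $G_\eps$ occurs and that $V_\eps(lh,\eps y)\le a$ with $l\ge1$. Then at least $\frac12Ke^{-a/\eps}$ particles at $(l,y)$ have tame lines. Some skeleton $\sigma$ is shared by at least one of them, and by at least $\frac12Ke^{-a/\eps-\eps^{-2/3}}$ of them. The first fact gives $Z_\sigma(k,k')\ge1$ for all $k<k'$, and the second bounds $Z_\sigma(k,l)$ from below for all $k<l$. Therefore, for indices in $\mathcal J_l$,
\begin{align}
d_k+A^\eps_\sigma(kh,k'h)&\le\eps\log K+\eps^{1/4}&&(k<k'),\label{eq:c1}\\
d_k+A^\eps_\sigma(kh,lh)&\le a+3\eps^{1/4}&&(k<l).\label{eq:c2}
\end{align}

\paragraph{Step 3: passing to the limit.} Suppose that the proposition is false. Along a subsequence, we can then find outcomes in $G_\eps$ and points $(lh,\eps y)\to(t,x)$ at which $V_\eps\le a$. If $l=0$ infinitely often, then $t=0$, and \eqref{eq:init} gives $v^\kappa(0,x)=v_0(x)\le a$, a contradiction.

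Otherwise, \eqref{eq:c2} with $k=0$ bounds $\int L(\dot\gamma_\sigma)$. By Lemma~\ref{lem:compact}, a subsequence of the polygons converges to a path $\gamma$ with $\gamma(t)=x$, and the action is lower semicontinuous along it. Moreover $Nh\to0$, and $\liminf d_0\ge v_0(\gamma(0))$ by \eqref{eq:init}. So \eqref{eq:c1} gives $D_\gamma\le\kappa$ on $[0,t]$, and \eqref{eq:c2} gives $D_\gamma(t)\le a$. This contradicts $a<v^\kappa(t,x)$.\qed

\section{Proof of Proposition \ref{pr:low}: lower bound on the population}\label{sec:low}

\subsection{Comparison with a branching random walk}

Let $R_\eps(s,x)$ be the infimum of $R$ over the ball of radius $\sqrt\eps$ around $(s,x)$.

\begin{lemma}\label{lem:transport}
Fix $W,\eta>0$ and a compact set $\mathcal K$. For every large enough integer $N$ there is $C_N$ such that the following holds w.h.p. For all $(kh,\eps y)\in\mathcal K$ with $n_k(y)\ge1/\eps$, all $n\in[N,2N]$ and all $z\in\Lat$ with $|z|\le Wn\dt$,
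\[
V_\eps\big((k+n)h,\eps(y+z)\big)\le\Big[\big(V_\eps(kh,\eps y)\vee C_N\eps\big)+nh\Big(L\Big(\frac z{n\dt}\Big)-R_\eps(kh,\eps y)+3\eta\Big)\Big]_+ .
\]
\end{lemma}

\begin{proof}
Take $N$ so large that Lemma~\ref{lem:local} applies for $n\ge N$, and $e^{-\eta N\dt}\le\frac14$. Choose an integer $B$ such that truncating $\nu_\rho$ at $B$ multiplies its mean by at least $e^{-\eta\dt}$, for all $\rho$. This is possible because $\nu_{\bar r}$ dominates every $\nu_\rho$. Choose $J$ such that, for each of the finitely many pairs $(n,z)$, walks with no jump longer than $J$ account for at least half of $\Pb(S_n=z)$.

Condition on generation $k$, and keep only $q=n_k(y)\wedge\lfloor K/B^{2N}\rfloor$ particles, all at $y$. For small $\eps$ we have $q\ge1/\eps$. Lower the rate to the constant $\lambda^{-1}(R_\eps(kh,\eps y))$, truncate offspring numbers at $B$, and delete particles that jump further than $J$. The resulting system stays in the ball that defines $R_\eps$, so it is dominated by the original one, by Lemma~\ref{lem:coupl}(a). It has at most $K$ particles during $2N$ generations, so competition plays no role in it.

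Its population at $(k+n,y+z)$ is thus a sum of $q$ i.i.d.\ variables with values in $[0,B^{2N}]$ and mean at least
\[
\tfrac12\exp\Big(n\dt\Big(R_\eps(kh,\eps y)-L\Big(\frac z{n\dt}\Big)-2\eta\Big)\Big)\ge c.
\]
By Hoeffding's inequality, the sum is below half of its mean with probability at most $e^{-c/\eps}$. A union bound over the $O(\eps^{-2})$ choices of $(k,y,n,z)$ gives the lemma with $C_N=\log(2B^{2N})$.
\end{proof}

\subsection{Comparison with the solution of (\ref{eq:v})}

We may assume that $a<\kappa$. Fix $a'\in(v^\kappa(t,x),a)$. Lemma~\ref{lem:nbhd} provides a Lipschitz path $\gamma$ on $[0,t_1]$ and a compact neighbourhood $\mathcal N\subset(t_1,T]\times\R$ of $(t,x)$, for some $T$, with the following properties. The path equals a constant $x_0$ on some interval $[0,s_0]$, with $0<s_0<t_1$ and $v_0(x_0)<\infty$. Furthermore,
\begin{equation}\label{eq:margin}
\max_{[s_0,t_1]}\tilde D_\gamma<\kappa,\qquad
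\tilde D_\gamma(t_1)+(t'-t_1)L\Big(\frac{x'-\gamma(t_1)}{t'-t_1}\Big)\le a'\quad\text{for all }(t',x')\in\mathcal N.
\end{equation}
Choose $\eta>0$ such that $4\eta<\uR$, $\max_{[s_0,t_1]}\tilde D_\gamma+5\eta T<\kappa$ and $a'+5\eta T<a$.

\paragraph{Step 1: a starting site.} We claim that w.h.p.\ there is a pair $(k_0,y_0)$ with
\[
k_0h=o(1),\qquad \eps y_0=x_0+o(1),\qquad n_{k_0}(y_0)\ge1/\eps,\qquad V_\eps(k_0h,\eps y_0)\le v_0(x_0)+o(1),
\]
where the error terms are deterministic. If $v_0(x_0)<\kappa$, this follows from \eqref{eq:init} with $k_0=0$.

If $v_0(x_0)=\kappa<\infty$, then \eqref{eq:init} provides an initial particle at distance $o(1/\eps)$ from $x_0/\eps$. Let $k_0=\lfloor\eps^{-1/2}\rfloor$, so that $2^{k_0}\le K$. Up to generation $k_0$, the system dominates the branching random walk issued from this particle, with offspring law $\nu_{\ur}$ truncated at $2$. This supercritical process cannot die out, so w.h.p.\ it has at least $e^{ck_0}$ particles in generation $k_0$. By a first moment bound, w.h.p.\ all of them are within $\eps^{-3/4}$ of the starting point. Some site then holds at least $1/\eps$ particles, and there $V_\eps\le\eps\log K=\kappa+o(1)$.

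\paragraph{Step 2: following the path.} Let $(lh,\eps y)\in\mathcal N$. Define a path $g$ that goes affinely from $(k_0h,\eps y_0)$ to $(s_0,x_0)$, follows $\gamma$ until $t_1$, and then goes affinely to $(lh,\eps y)$. These paths stay in a fixed compact set and have a common Lipschitz constant, say $W-1$. Their speed before $s_0$ is $o(1)$.

Cut $[k_0,l]$ at generations $k_0<k_1<\dots$ into blocks with lengths in $[N,2N]$. Let $y_j$ be a site nearest to $g(k_jh)/\eps$. The velocity
\[
w_j=\frac{y_{j+1}-y_j}{(k_{j+1}-k_j)\dt}
\]
differs from the mean of $\dot g$ over the block by at most $\dx/(N\dt)$. Fix $N$ so large that Lemma~\ref{lem:transport} applies, that $|w_j|\le W$, and that $L(w_j)$ exceeds the mean of $L(\dot g)$ over the block by at most $\eta$. The last requirement can be met by Jensen's inequality and the continuity of $L$. Put
\[
V_j=V_\eps(k_jh,\eps y_j)\vee C_N\eps,\qquad \alpha_j=(k_{j+1}-k_j)h\,\big(L(w_j)-R_\eps(k_jh,\eps y_j)+3\eta\big).
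\]
On the event of Lemma~\ref{lem:transport},
\begin{equation}\label{eq:rec}
V_j\le\eps\log(\eps K)\quad\Longrightarrow\quad V_{j+1}\le\max\{V_j+\alpha_j,\ C_N\eps\}.
\end{equation}
The hypothesis of \eqref{eq:rec} holds for $j=0$. If it holds for all indices below $j$, then
\[
V_j\le\max\Big\{V_0+\sum_{i<j}\alpha_i,\ \ C_N\eps+\max_{1\le i_0\le j}\sum_{i_0\le i<j}\alpha_i\Big\}.
\]
The infimum of $R$ over a shrinking ball around $(s,\gamma(s))$ converges to $R^-(s,\gamma(s))$. We use this and dominated convergence before time $t_1$, and $R_\eps\ge0$ afterwards. Uniformly in $j$ and $(l,y)$, we obtain
\begin{equation}\label{eq:Vj}
V_j\le4\eta T+o(1)+
\begin{cases}\tilde D_\gamma(k_jh)&\text{if }k_jh\le t_1,\\ a'&\text{if }k_jh>t_1.\end{cases}
\end{equation}

We check the hypothesis of \eqref{eq:rec} by induction on $j$. Blocks that end before $s_0$ have $\alpha_j<0$, since $4\eta<\uR$. So $V_j\le V_0$ as long as $k_jh\le s_0$. For $k_jh>s_0$, the hypothesis follows from \eqref{eq:Vj}, the choice of $\eta$, and $\eps\log(\eps K)\to\kappa$.

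At the last index, \eqref{eq:Vj} gives $V_\eps(lh,\eps y)\le a$. This holds simultaneously for all $(lh,\eps y)\in\mathcal N$, which proves Proposition~\ref{pr:low}.\qed

\subsection{Proof of Theorem \ref{th:1}}

The statements on $\Omega$, on $\overline\Omega$ and on the continuity of $v^\kappa$ are part of Lemma~\ref{lem:nbhd}. Assertions (i) and (ii), and the second half of (iii), follow from Propositions~\ref{pr:up} and~\ref{pr:low} by finite coverings. For the absence of particles in (ii), take $a=\kappa+1$ and note that $V_\eps\le\eps\log K$ at occupied sites.

\paragraph{Saturation.} Let $m=1+\frac12\nu_{\ur}([2,\infty))>1$. Take $\beta>0$ with $(1-2\beta)m>1$, and $J$ with $\mu([-J,J])\ge1-\beta$. Let $q$ be the minimum of $n_k\wedge K$ over the sites within distance $J$ of $y$, and suppose that $q\ge1/\eps$. By Hoeffding's inequality, outside an event of conditional probability $Ce^{-c/\eps}$, each of these sites has at least $mq\wedge K$ survivors, and
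\begin{equation}\label{eq:sat}
n_{k+1}(y)\ge(1-2\beta)(mq\wedge K).
\end{equation}
So w.h.p.\ this implication holds everywhere in a given bounded macroscopic region.

Let $\mathcal K$ be a compact subset of the interior of $\{v^\kappa=0\}$. By (i), it has a fixed neighbourhood on which, for every $\eta>0$, w.h.p.\ all sites hold at least $Ke^{-\eta/\eps}$ particles. After $O(\eta/\eps)$ iterations of \eqref{eq:sat}, this lower bound becomes $(1-2\beta)K$. The iterations only involve points at macroscopic distance $O(\eta)$. For small $\eta$, we get $U_\eps\ge1-2\beta$ on $\mathcal K$ w.h.p. Since $\beta$ is arbitrary, (iii) follows.

\paragraph{The front.} Let $\kappa<\infty$. Since $X_0^*=0$, we have $x^\kappa(0)=0$. An admissible path can be extended by a constant, and on $[0,T]$ it satisfies $\int L(\dot\gamma)\le\kappa+\bar RT$. Hence
\begin{equation}\label{eq:holder}
0\le x^\kappa(t)-x^\kappa(s)\le C\sqrt{t-s},\qquad s\le t\le T.
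\end{equation}
By \eqref{eq:chern} with $p=1$, there is $M$ such that $X_\eps\le M$ on $[0,T]$ w.h.p. By (ii), the compact set $\{t\le T,\ x^\kappa(t)+\delta\le x\le M\}$ is w.h.p.\ free of particles. This gives the upper bound.

By Lemma~\ref{lem:nbhd}, the curve $\{(t+\delta,x^\kappa(t)):t\le T\}$ is a compact subset of $\Omega$. By (i), w.h.p.\ $X_\eps(t)\ge x^\kappa(t-\delta)-o(1)$ on $[\delta,T]$. On $[0,\delta]$, Lemma~\ref{lem:coupl}(c) gives $X_\eps\ge-\delta$ w.h.p. Together with \eqref{eq:holder}, this proves (iv).\qed

\section{Proof of Proposition \ref{pr:speed} and Theorem \ref{th:2}}\label{sec:speed}

\subsection{Two speeds}

Let $r\equiv\rho$ and $2\le K<\infty$. Write $X_n$ for the rightmost position when we start from one particle at $0$. Write $\bar X_n$ for it when we start from $K$ particles at each site $y\le0$. In the coupling of Section~\ref{sec:coupl}, every system with $X_0^*=0$ satisfies $X_n\le X_n^*\le\bar X_n$. By Lemma~\ref{lem:coupl}(c) and \eqref{eq:chern}, $\E|X_n|+\E|\bar X_n|\le Cn$.

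We use Liggett's subadditive ergodic theorem \cite{Li} in the following form. Suppose that $Z_{0,n}\le Z_{0,k}+Z_{k,n}$ for $0<k<n$, that the law of $(Z_{k,k+j})_{j\ge1}$ does not depend on $k$, that $(Z_{jk,(j+1)k})_{j\ge0}$ is i.i.d.\ for each $k$, and that $\E|Z_{0,n}|\le Cn$. Then $Z_{0,n}/n\to\inf_n\E Z_{0,n}/n$ almost surely and in $L^1$.

Restart the system in generation $k$ from one particle at $X_k$, with the same randomness. Let $X_k+X_{k,n}$ be its rightmost position in generation $n$. Then $X_n\ge X_k+X_{k,n}$, and $(X_{k,k+j})_j$ is a copy of $(X_j)_j$ independent of the first $k$ steps. Restarting from a full half-line that ends at $\bar X_k$ gives the opposite inequality for $\bar X$. Hence, almost surely,
\begin{equation}\label{eq:two}
\frac{X_n}n\to\alpha=\sup_n\frac{\E X_n}n,\qquad\frac{\bar X_n}n\to\bar\alpha=\inf_n\frac{\E\bar X_n}n\ge\alpha.
\end{equation}

\subsection{Equality of the two speeds}

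\begin{lemma}\label{lem:gaps}
We have $\alpha>0$. Moreover, there is $C_0$ such that the following holds for all large $\ell$ with probability at least $\frac12$. In generation $\lceil C_0\ell\rceil$ of the system started from one particle at $0$, every site of $[-\ell,0]$ is within distance $C_0\log\ell$ of an occupied site.
\end{lemma}

\begin{proof}
Fix a target site $y$. We define occupied sites $Z_k$, starting from $Z_0=0$. If $Y_{k,Z_k,1}=1$, follow the first jump out of $Z_k$. Otherwise the first two jumps are both used, since $K\ge2$. In that case follow the larger one if $Z_k\le y$, and the smaller one if $Z_k>y$.

Let $\Xi$ have the law of the step when $Z_k\le y$. It has all exponential moments, and $\alpha\ge\E X_1\ge\E\Xi>0$. Put $d_k=|Z_k-y|$. By the symmetry of $\mu$, given the past, $d_{k+1}$ has the law of $|d_k-\Xi|$. Choose $\theta>0$ with $q=\E e^{-\theta\Xi}<1$. Then $\E e^{\theta d_{k+1}}\le q\,\E e^{\theta d_k}+\E e^{\theta\Xi}$, so that
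\[
\E e^{\theta d_k}\le q^ke^{\theta|y|}+C.
\]
For $C_0$ large, $|y|\le\ell$ and $k=\lceil C_0\ell\rceil$, this gives $\Pb(d_k>C_0\log\ell)\le C\ell^{-2}$. Sum over the $O(\ell)$ targets.
\end{proof}

We now prove that $\alpha=\bar\alpha$. Fix $\eta>0$, and put $\ell=3\eta n$ and $n'=\lceil C_0\ell\rceil$. Let $F_\ell$ be the configuration with $K$ particles at each site of $[-\ell,0]$. Splitting the half-line at $-\ell$, Lemma~\ref{lem:coupl} gives, for every $z$,
\begin{equation}\label{eq:split}
0\le\Pb(\bar X_n\ge z)-\Pb_{F_\ell}(X_n^*\ge z)\le\Pb(\bar X_n\ge z+\ell).
\end{equation}
By \eqref{eq:two}, it follows that $\Pb_{F_\ell}(X_n^*\ge(\bar\alpha-\eta)n)\ge\frac12$ for large $n$.

Let $\zeta$ be a configuration with the property of Lemma~\ref{lem:gaps}. Then
\[
F_\ell\le K\sum_{z\in\Lat,\ |z|\le C_0\log\ell}\zeta(\cdot-z),
\]
and the right side is a sum of $O(\log n)$ translates of $\zeta$. Lemma~\ref{lem:coupl}(b) yields
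\[
\tfrac12\le C\log n\cdot\Pb_\zeta\big(X_n^*\ge(\bar\alpha-\eta)n-C_0\log\ell\big).
\]
By Lemma~\ref{lem:gaps} and the Markov property in generation $n'$, for large $n$,
\begin{equation}\label{eq:log}
\Pb\big(X_{n+n'}\ge(\bar\alpha-2\eta)n\big)\ge\frac c{\log n}.
\end{equation}

This bound tends to zero, but its sum over dyadic scales diverges. Let $n_j=2^j$, $T_0=0$ and $T_{j+1}=T_j+n_j+n_j'$. The events $\{X_{T_j,T_{j+1}}\ge(\bar\alpha-2\eta)n_j\}$ are independent, and for large $j$ they have probability at least $c/j$. By the second Borel--Cantelli lemma, almost surely,
\[
X_{T_{j+1}}-X_{T_j}\ge(\bar\alpha-2\eta)n_j\quad\text{for infinitely many }j.
\]
On the other hand, $T_{j+1}=O(n_j)$, so \eqref{eq:two} gives $(X_{T_{j+1}}-X_{T_j})/n_j\to\alpha(1+3C_0\eta)$ almost surely. Letting $\eta\to0$, we obtain $\alpha\ge\bar\alpha$. We set $c_K(\rho)=\alpha/\dt$.

\subsection{Dependence on the parameters}

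Monotonicity in $\rho$ and $K$ follows from Lemma~\ref{lem:coupl}(a). In our coupling, the offspring numbers for two rates $\rho$ and $\rho'$ are ordered integers, so they differ with probability at most $|\rho-\rho'|\dt$. A finite initial configuration uses a bounded number of them in $n$ generations. Thus $\Pb(X_n\ge z)$ and $\Pb_{F_\ell}(X_n^*\ge z)$ are continuous in $\rho$.

The right side of \eqref{eq:split} tends to zero as $\ell\to\infty$, uniformly in $\rho$. So $\Pb(\bar X_n\ge z)$ is continuous as well. By dominated convergence, $\E X_n$ and $\E\bar X_n$ are continuous in $\rho$. Now \eqref{eq:two} expresses $c_K$ both as a supremum and as an infimum of continuous functions, so $c_K$ is continuous.

The first half of \eqref{eq:two} also holds for $K=\infty$. In that case $X_n/(n\dt)$ converges almost surely to the positive root $c_\infty(\rho)$ of $L(w)=\lambda(\rho)$, by Biggins' theorem \cite{Bi}. For fixed $n$, the variable $X_n$ increases to its value for $K=\infty$ as $K\to\infty$. Exchanging the suprema over $K$ and $n$ gives $c_K\uparrow c_\infty$. The convergence is uniform by Dini's theorem. This proves Proposition~\ref{pr:speed}.\qed

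\subsection{Comparison with the solutions of (\ref{eq:incl}): proof of Theorem \ref{th:2}}

Let $M=\bar R+H(1)+1$. Fix $\tau\in(0,1)$ and put $n=\lfloor\tau/h\rfloor$. Since $\eps\log K\to0$, \eqref{eq:chern} shows that, from any configuration, w.h.p.\ no particle gets $M\tau/\eps$ to the right of the initial rightmost particle within $n$ generations. The mirror statement holds for configurations that have a leftmost particle.

Condition on generation $k$ and put $x=\eps X_k^*$. Let $\rho^-$ and $\rho^+$ be the infimum and the supremum of $r$ over
\[
Q=[kh,kh+\tau]\times[x-2M\tau,x+2M\tau].
\]
We claim that w.h.p., uniformly in $k$ and in the configuration,
\begin{equation}\label{eq:step}
\begin{gathered}
\tau c_{K_*}(\rho^-)-\tau^2\le\eps(X^*_{k+n}-X_k^*)\le\tau c_{K_*}(\rho^+)+\tau^2,\\
\max_{j\le n}\eps|X^*_{k+j}-X_k^*|\le M\tau.
\end{gathered}
\end{equation}
The second line follows from the previous paragraph and Lemma~\ref{lem:coupl}(c). For the first line, the continuity of $c_{K_*}$ allows us to round $\rho^-$ down and $\rho^+$ up to a fixed finite set.

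For the lower bound, keep only one particle at $X_k^*$. The system it generates stays in $Q$ w.h.p. On that event, it dominates the system with constant rate $\rho^-$ and any fixed capacity $K'\le K$. Apply Proposition~\ref{pr:speed}, with $K'=K_*$ if $K_*<\infty$ and with $K'$ large otherwise.

For the upper bound, split the configuration into the particles within $M\tau/\eps$ of $X_k^*$ and the others, and use Lemma~\ref{lem:coupl}(b). W.h.p.\ the second system does not reach $X_k^*$, and the first one stays in $Q$. On that event, the first one is dominated by the system with constant rate $\rho^+$ started from a full half-line. If $K_*<\infty$, apply Proposition~\ref{pr:speed}. If $K_*=\infty$, take $w>c_\infty(\rho^+)$ and $p>0$ with $pw-H(p)=L(w)$. By \eqref{eq:chern}, the probability of advancing by $wn\dt$ is at most
\[
CnKe^{-n\dt(L(w)-\lambda(\rho^+))},
\]
which tends to zero because $\log K=o(n)$. This proves \eqref{eq:step}.

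Apply \eqref{eq:step} for $k=0,n,2n,\dots$, a bounded number of times. Let $f$ be the polygon through the points $(jnh,\eps X^*_{jn})$. W.h.p.\ it is $(M+1)$-Lipschitz and within $2M\tau$ of $X_\eps$ on $[0,T]$. Moreover, for almost every $t$,
\[
c_{K_*}(\inf r)-2\tau\le f'(t)\le c_{K_*}(\sup r)+2\tau,
\]
where the extrema are taken over a ball of radius $C\tau$ around $(t,f(t))$. Consider any sequence of functions that start from $0$ and satisfy this Lipschitz bound and these inequalities, with $\tau\to0$. By the Arzel\`a--Ascoli theorem and Fatou's lemma, it has a subsequence that converges uniformly to an element of $\mathcal S_{K_*}$. So, given $\delta>0$, all such functions are within $\delta$ of $\mathcal S_{K_*}$ once $\tau$ is small enough.\qed

\appendix

\section{Appendix: the branching random walk}

\subsection{Estimates on the rate function}

\begin{lemma}\label{lem:rate}
With $\varrho=\dx/\sqrt{\dt}$, we have $|H(p)-p^2/2|\le(\varrho+\varrho^2/8)p^2$ for all $p$. Consequently $L(w)=(1+O(\varrho))w^2/2$ as $\varrho\to0$, uniformly in $w$. For any fixed mesh, $H(p)/p^2$ and $L(w)/w^2$ are bounded above and away from zero.
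\end{lemma}

\begin{proof}
Write a jump as $G+\omega(G)$, where $G\sim\mathcal N(0,\dt)$ has density $\phi$ and the rounding error satisfies $|\omega|\le\dx/2$. Exponential tilting gives
\[
\dt\,H(p)=p^2\dt/2+\log\E e^{p\,\omega(G+p\dt)}.
\]
The function $m(a)=\E\,\omega(G+a)$ vanishes at $0$, and
\[
m'(a)=\dx\sum_j\phi\big((j+\tfrac12)\dx-a\big)-1.
\]
This is the error of a Riemann sum, so $|m'|\le2\dx\max\phi\le\varrho$. By Jensen's inequality and Hoeffding's lemma, the logarithm above lies between $p\,m(p\dt)$ and $p\,m(p\dt)+p^2\dx^2/8$. This proves the first bound.

For a fixed mesh, $H''(0)>0$, $H>0$ away from $0$, and $H(p)\ge p^2/2-C|p|$. Hence $H(p)\ge cp^2$. The statements on $L$ follow by duality.
\end{proof}

\begin{lemma}\label{lem:local}
Given $W,\eta>0$, for all large $n$ and all $z\in\Lat$ with $|z|\le Wn\dt$,
\[
\Pb(S_n=z)\ge\exp\Big(-n\dt\Big(L\Big(\frac z{n\dt}\Big)+\eta\Big)\Big).
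\]
\end{lemma}

\begin{proof}
Let $w=z/(n\dt)$ and $n_1=n-\lceil\beta n\rceil$, with $\beta>0$ small. Apply Cram\'er's lower bound to finitely many short intervals covering $[-W,W]$. For large $n$, uniformly in $w$, it shows that $|S_{n_1}-wn_1\dt|\le\beta n$ with probability at least $e^{-n\dt(L(w)+\eta/2)}$. From there, $z$ can be reached in $\lceil\beta n\rceil$ jumps whose lengths are bounded independently of $\beta$. Since $\mu$ charges every site, this has probability at least $e^{-C\beta n}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:3}(iii)}

The statement on $c_\infty$ follows from Lemma~\ref{lem:rate}. Now let branching be binary and $\dx/\dt\to0$. Since $c_2\le c_K\le c_\infty$ and these functions are monotone in $\rho$, it suffices to show that $\liminf c_2(\rho)\ge\sqrt{2\rho}$ for fixed $\rho$.

Fix $s>0$ and let $n=\lfloor s/\dt\rfloor$. Started from one particle, the system with $K=2$ agrees with the branching random walk until two particles share a site. In generation $k\le n$ of the latter, the expected number of pairs whose last common ancestor lived $j$ generations earlier is at most $\rho\dt\,e^{2\rho s}$. Such a pair shares a site with probability $\Pb(S_{2j}=0)$.

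By the Berry--Esseen theorem, $S_{2j-1}$ lies in a given interval of length $\sqrt{\dt}$ with probability at most $C/\sqrt j$. Also $\mu(y)\le C(\dx/\sqrt{\dt})e^{-y^2/(4\dt)}$. Both constants are uniform for $\dx^2\le\dt$. Summing over intervals gives $\Pb(S_{2j}=0)\le C\dx/\sqrt{j\dt}$. The probability of a collision by generation $n$ is therefore at most
\[
C\sum_{k\le n}\sum_{j\le k}\dt\,\frac{\dx}{\sqrt{j\dt}}\le C\,\frac{\dx}{\dt}\longrightarrow0,
\]
where $C$ depends only on $\rho$ and $s$.

The rescaled geometric times between branchings converge to exponential times, and the rounding errors along any line add up to at most $n\dx/2\to0$. So $X_n$ converges in law to the maximum $M_s$ at time $s$ of a binary branching Brownian motion with rate $\rho$. The negative part of $X_n$ is bounded in $L^2$ by Lemma~\ref{lem:coupl}(c). By \eqref{eq:two} and Fatou's lemma,
\[
\liminf c_2(\rho)\ge\E M_s/s.
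\]
Finally, $M_s/s\to\sqrt{2\rho}$ in probability \cite{McK}, and $M_s$ dominates a Brownian motion at time $s$. Fatou's lemma concludes the proof as $s\to\infty$.\qed

\section{Appendix: the variational problem}

The lemmas of this appendix apply both to $(L,R)$ and to $(w^2/2,r)$. We repeatedly use that $D_\gamma$ is continuous and that, for $u\le s$,
\begin{equation}\label{eq:dpp}
D_\gamma(s)=\max\Big\{D_\gamma(u)+A_\gamma(u,s),\ \max_{u\le u'\le s}A_\gamma(u',s)\Big\}.
\end{equation}
In particular, while a path is at rest, its deficit decreases at rate at least $\uR$ until it reaches zero.

\subsection{Stability}

\begin{lemma}\label{lem:compact}
Let $\gamma_n\in H^1([0,t_n])$, with $(t_n,\gamma_n(t_n))\to(t,x)$ and $\int L(\dot\gamma_n)$ bounded. Extend these paths by constants. Along a subsequence, they converge uniformly to a path $\gamma\in H^1$, and
\[
A_\gamma(u,s)\le\liminf A_{\gamma_n}(u_n,s_n)\qquad\text{whenever }u_n\to u,\ s_n\to s,\ u_n\le s_n\le t_n.
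\]
This remains true if, on the right, $R^+$ is replaced by its supremum over balls whose radius tends to zero. Consequently $v^\kappa$ is lower semicontinuous, and the infimum in \eqref{eq:v} is attained when it is finite.
\end{lemma}

\begin{proof}
The paths are bounded in $H^1$, so a subsequence converges weakly and uniformly. The integral of the nonnegative convex function $L$ is weakly lower semicontinuous. The term with $R^+$ is handled by upper semicontinuity and Fatou's lemma. For the last sentence, use $\int_0^tL(\dot\gamma)\le D_\gamma(t)+\bar Rt$ and the lower semicontinuity of $v_0$.
\end{proof}

Call a path on $[0,t]$ \emph{safe} if it is Lipschitz, is constant on some interval $[0,s_0]$ with $0<s_0<t$, and satisfies $\tilde D_\gamma<\kappa$ on $(0,t]$. The next lemma is the reason why no value of $\kappa$ is exceptional.

\begin{lemma}\label{lem:approx}
Let $r$ be regular, and let $\gamma$ be admissible on $[0,t]$ with $t>0$. There are safe paths $\gamma_n$ on $[0,t_n]$ such that $(t_n,\gamma_n(t_n))\to(t,\gamma(t))$ and $\limsup\tilde D_{\gamma_n}(t_n)\le D_\gamma(t)$.
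\end{lemma}

\begin{proof}
We may ignore the Lipschitz requirement. Indeed, replace $\dot g$ by $\dot g\mathbf 1_{|\dot g|\le n}$. This lowers $L(\dot g)$, leaves the initial rest unchanged, and moves the path uniformly by $o(1)$. By lower semicontinuity of $R^-$, it raises $\tilde D_g$ by at most $o(1)$, uniformly in time. Write $v=v_0(\gamma(0))$. Below, the bounds involving $\kappa$ are needed only if $\kappa<\infty$.

\emph{Case (R1).} Here $R^+=R^-=R$ for almost every time. Let $\Lambda$ be a Lipschitz constant of $R$ in $x$, and let $E=\|\dot\gamma\|_{L^2}$. Choose $B>0$ with $\Lambda E/\sqrt{2B}\le\uR/4$. For small $\delta>0$, put $\theta(s)=\delta e^{Bs}<1$, and choose $s_0\in(0,\delta)$ with $\Lambda E\sqrt{s_0}\le\delta\uR/4$. Slow the path down by setting
\[
g(0)=\gamma(0),\qquad\dot g=(1-\theta)\,\dot\gamma\,\mathbf 1_{s>s_0}.
\]
By the Cauchy--Schwarz inequality, $|g(s)-\gamma(s)|\le E\sqrt{s_0}+E\theta(s)/\sqrt{2B}$. Hence $R(s,g)\ge R(s,\gamma)-\theta\uR/2$. By convexity, $L(\dot g)\le(1-\theta)L(\dot\gamma)$. It follows that
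\begin{equation}\label{eq:slow}
L(\dot g)-R(s,g)\le(1-\theta)\big(L(\dot\gamma)-R(s,\gamma)\big)-\delta\uR/2.
\end{equation}
The weight $1-\theta$ is positive and decreasing. By the second mean value theorem, for $u\le s$ there is $s'\in[u,s]$ with
\[
A_g(u,s)\le(1-\theta(u))A_\gamma(u,s')-\delta\uR(s-u)/2.
\]
Admissibility gives $A_\gamma(u,s')\le\kappa$ and $A_\gamma(0,s')\le\kappa-v$, where $\kappa-v\ge0$. Therefore
\[
D_g(s)\le\max\{\kappa-\delta\uR s/2,\ (1-\delta)\kappa\}<\kappa\qquad\text{for }s>0.
\]
Also, \eqref{eq:slow} gives $D_g(t)\le D_\gamma(t)+O(\delta)$. Let $\delta\to0$.

\emph{Case (R2).} Put $\varphi(s)=(s-\delta)_+/(1+\delta)$ and $g=\gamma\circ\varphi$ on $[0,t']$, where $t'=\delta+(1+\delta)t$. By convexity, for $\delta\le u\le s\le t'$,
\begin{equation}\label{eq:dil}
A_g(u,s)\le A_\gamma(\varphi(u),\varphi(s))-\delta\uR\,(\varphi(s)-\varphi(u)).
\end{equation}
So the maximum of $A_g$ over these pairs is less than $\kappa$, and $v+A_g(\delta,s)\le\kappa$.

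It remains to move the path to the favourable side of each discontinuity. Let $\psi$ be smooth and bounded. At each discontinuity in the range of $g$, let it equal $1$ if the right limit of $r$ is the larger one, and $-1$ otherwise. Let $\chi$ equal $0$ on $[0,\delta/2]$ and $1$ on $[\delta,t']$, and be affine in between. Set $g_\sigma=g+\sigma\chi\,\psi(g)$.

As $\sigma\downarrow0$, we have $g_\sigma\to g$ in $H^1$, and $R^-(g_\sigma)\to R^+(g)$ pointwise on $[\delta,t']$. Thus $\tilde A_{g_\sigma}\to A_g$ uniformly over $\delta\le u\le s\le t'$. On $[0,\delta]$, the integrand of $\tilde A_{g_\sigma}$ is at most $-\uR/2$ for small $\sigma$. Hence $\tilde D_{g_\sigma}<\kappa$ on $(0,\delta]$, and uniformly for $s\ge\delta$,
\[
\tilde D_{g_\sigma}(s)\le\max\Big\{v-\delta\uR/2+A_g(\delta,s),\ \max_{\delta\le u\le s}A_g(u,s)\Big\}+o(1).
\]
For small $\sigma$, the right side is less than $\kappa$. By \eqref{eq:dil}, at $s=t'$ it is at most $D_\gamma(t)+o(1)$. Let $\sigma\to0$ and then $\delta\to0$.
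\end{proof}

\begin{lemma}\label{lem:nbhd}
Let $r$ be regular, $t>0$ and $v^\kappa(t,x)<a'<\kappa$. There are a safe path $\gamma$ on $[0,t_1]$, with $t_1<t$, and a neighbourhood $\mathcal N$ of $(t,x)$, such that \eqref{eq:margin} holds. The affine extension of $\gamma$ to any point of $\mathcal N$ is safe, with final deficit at most $a'$.

In particular, $\Omega$ is open and $v^\kappa$ is continuous on it. Moreover, $v^\kappa(t,x)<\infty$ implies $(t+s,x)\in\Omega$ for all $s>0$. If $\kappa<\infty$, then $\{v^\kappa<\infty\}=\overline\Omega$.
\end{lemma}

\begin{proof}
Let $g$ be optimal for $(t,x)$. As $b\downarrow0$, we have $D_g(t-b)\to v^\kappa(t,x)$. By Jensen's inequality,
\[
bL\Big(\frac{x-g(t-b)}b\Big)\le\int_{t-b}^tL(\dot g)\longrightarrow0.
\]
Fix $b$ such that $D_g(t-b)+bL((x-g(t-b))/b)<a'$. Apply Lemma~\ref{lem:approx} to the restriction of $g$ to $[0,t-b]$. Continuity of $L$ then gives \eqref{eq:margin}, and \eqref{eq:dpp} gives the claim on extensions.

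So $v^\kappa$ is upper semicontinuous at each point of $\Omega$, and it is lower semicontinuous by Lemma~\ref{lem:compact}. Extending an admissible path by a constant shows that $(t+s,x)\in\Omega$. For finite $\kappa$, the set $\{v^\kappa<\infty\}=\{v^\kappa\le\kappa\}$ is closed, so it equals $\overline\Omega$.
\end{proof}

\begin{lemma}\label{lem:HJ}
If $r$ is regular and continuous, then $v^\kappa$ is a viscosity solution of
\[
\min\big(\partial_tv+H(\partial_xv)+R,\ v\big)=0\quad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
Along an optimal path for $(t,x)\in\Omega$, \eqref{eq:dpp} gives
\[
v^\kappa(t,x)\ge v^\kappa(t-b,\gamma(t-b))+A_\gamma(t-b,t).
\]
Suppose that a smooth function $\phi$ touches $v^\kappa$ from below at $(t,x)$. Using $pw-L(w)\le H(p)$ and letting $b\to0$, we get $\partial_t\phi+H(\partial_x\phi)+R\ge0$ there.

Now suppose that $\phi$ touches from above and that $v^\kappa(t,x)>0$. Fix $w$, and extend an optimal path for $(t-b,x-bw)$ at speed $w$. For small $b$ the extension is admissible, and the first term dominates in \eqref{eq:dpp}. So
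\[
v^\kappa(t,x)\le v^\kappa(t-b,x-bw)+b\big(L(w)-R(t,x)\big)+o(b).
\]
This gives $\partial_t\phi+w\,\partial_x\phi-L(w)+R\le0$. Take the supremum over $w$.
\end{proof}

\subsection{Proof of Theorem \ref{th:3}(i) and (ii)}

\emph{(i)} By Lemma~\ref{lem:rate}, the deficits for $(L,R)$ and for $(w^2/2,r)$ differ by $o(1)$, uniformly over paths with bounded duration and bounded $\int\dot\gamma^2$. Let $(t_n,x_n)\to(t,x)$ as the mesh is refined. Lemma~\ref{lem:compact} gives $\liminf v^\kappa(t_n,x_n)\ge\hat v^\kappa(t,x)$.

If $(t,x)\in\hat\Omega$, take the paths of Lemma~\ref{lem:nbhd} for the limiting problem. They are admissible for a fine mesh, because they are at rest before $s_0$ and have a uniform margin afterwards. Hence $\limsup v^\kappa(t_n,x_n)\le\hat v^\kappa(t,x)$. This proves the locally uniform convergence.

For the fronts, note that the constant in \eqref{eq:holder} is uniform as the mesh is refined. We conclude with the two compact sets used in the proof of Theorem~\ref{th:1}(iv), now built from $\hat x^\kappa$.

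\emph{(ii)} All actions now refer to $(w^2/2,r)$. Denote the quantity \eqref{eq:conj} by $\Phi$. If $z(s)=\gamma(t-s)$, then $\int_u^\tau a_z=A_\gamma(t-\tau,t-u)$.

Let $(t,x)\in\hat\Omega$. Lemma~\ref{lem:nbhd} gives paths from $(0,0)$ to $(t,x)$ with $D_\gamma<\kappa$ throughout, and with $D_\gamma(t)$ arbitrarily close to $\hat v^\kappa(t,x)$. For every $\tau$, the reversed path satisfies the constraint in \eqref{eq:conj} and costs at most $D_\gamma(t)$. So $\Phi\le\hat v^\kappa$ on $\hat\Omega$.

Conversely, let $(t,x)$ be any point with $t>0$. Let $\tau(z)$ be the first $s$ at which $\hat v^\kappa(t-s,z(s))=0$, or $t$ if there is none. This is a stopping time, since $\{\hat v^\kappa=0\}$ is closed. Let $z$ satisfy the constraints in \eqref{eq:conj}, and put $t_1=t-\tau(z)$. As $z(t)=0$, we have $\hat v^\kappa(t_1,z(\tau(z)))=0$. Let $\gamma$ follow an optimal path up to this point, and then the reversal of $z$. We have $D_\gamma(t_1)=0$. The function $F(s)=A_\gamma(t_1,s)$ satisfies $\max_{[t_1,t]}F<\kappa$, and by \eqref{eq:dpp},
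\[
D_\gamma(s)=F(s)-\min_{[t_1,s]}F,\qquad t_1\le s\le t.
\]

We claim that $F>0$ on $(t_1,t]$. Suppose not. If $F$ takes negative values, let $s$ be the first time it equals $-\beta$, where $\beta>0$ is small enough that this time exists and $\max F+\beta<\kappa$. Otherwise, let $s>t_1$ be a zero of $F$. In both cases $\gamma$ is admissible on $[0,s]$ and $D_\gamma(s)=0$. Then $\hat v^\kappa(s,\gamma(s))=0$ with $s>t_1$, which contradicts the definition of $\tau$.

Hence $D_\gamma=F<\kappa$ on $[t_1,t]$, so $\gamma$ is admissible and
\[
\hat v^\kappa(t,x)\le F(t)=\int_0^{\tau(z)}a_z<\kappa.
\]
This shows that $\Phi\ge\hat v^\kappa$. It also shows that, for this $\tau$, no path satisfies the constraints when $(t,x)\notin\hat\Omega$. In that case $\Phi=+\infty$.\qed

\end{document}
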